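\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\vt}{\vartheta}
\newcommand{\mn}{\mathbf{m}}

\title{One-dimensional N\'eel walls via a maximum principle\\
for the effective field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Chermisi and Muratov on the
  existence, uniqueness, regularity, strict monotonicity and decay of
  one-dimensional N\'eel walls in a transverse applied field. The key
  observation is that the sum of the anisotropy, applied and stray
  fields of the wall never changes sign. Hence the profile is concave
  on one side of its center and convex on the other. This gives strict
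  monotonicity at once and reduces the asymptotics of the tail to
  dominated convergence. The proof uses no rearrangements, no
  linearization and no iteration of decay estimates, and it yields a
  simple formula for the coefficient of the tail.
\end{abstract}

\noindent\emph{Keywords}: N\'eel wall, half-Laplacian, maximum
principle, algebraic decay

\section{Introduction}

A thin ferromagnetic film with an in-plane easy axis typically breaks
up into \emph{magnetic domains}, each magnetized along one of two
preferred directions. If the film is thin enough, the magnetization
passes from one direction to the other without leaving the film plane,
and the transition layer is called a \emph{N\'eel wall}
\cite{hubert}. The stray field of such a wall has a long range. For
this reason the equation for the wall profile is non-local, and the
profile approaches its limits only algebraically.

The mathematical theory of these profiles began with the work of
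Garc\'ia-Cervera \cite{garcia04} and Melcher
\cite{melcher03,melcher04}. Melcher obtained symmetry and monotonicity
of minimizers by rearrangement and described their logarithmic tails
in soft films. Capella, Melcher and Otto \cite{capella07} noted that
the reduced energy is strictly convex in one component of the
magnetization, which leads to uniqueness. Chermisi and Muratov
\cite{cm} then gave a complete description of the minimizer in a
transverse applied field, including its strict monotonicity and its
exact $x^{-2}$ asymptotics. Their proof of monotonicity combines
rearrangement inequalities with a study of the differentiated
Euler--Lagrange equation. For the tail they linearize the equation at
infinity, compute the fundamental solution by contour integration,
transfer pointwise decay from the profile to its derivatives, improve
the rate in several rounds, and check that the leading coefficient is
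not zero. Muratov and Yan \cite{my} corrected an error in this decay
argument and extended uniqueness to monotone critical points. The
decay bounds of Ignat and Moser \cite{im} also proceed by
linearization and successive improvement of the rate.

In this paper we prove the full theorem of \cite{cm} by a shorter
route. The Euler--Lagrange equation for the angle $\vt$ has the form
$\vt_{xx} = b\cos\vt$, where $-b$ is the effective field without its
exchange part. We show that $b>0$ by looking at a point where $b$ is
smallest. This one inequality replaces all the tools for monotonicity
and decay listed above. It makes $\vt$ convex on a half-line, and
therefore strictly decreasing. It also gives $b$ a finite second
moment, which is all that is needed to find the tail.

The remaining ingredients are known, and we include their proofs. The
folding in Lemma~\ref{l:fold} merges the truncations and reflections
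of \cite{cm} into one map. The regularity bootstrap and the convexity
inequality behind uniqueness are those of \cite{capella07,cm}. The
operator inverted in Lemma~\ref{l:K} is the one that governs the tail
when exchange is neglected, and its inverse is classical (compare
\cite{garcia04,melcher03,melcher04}). The closest precedent for our
use of a maximum principle is \cite{melcher04}, where a global maximum
principle for the non-local field operator is used to bound the
profile from below by explicit comparison profiles. Here the maximum
principle is applied to the field itself. We are not aware of an
earlier use of Lemma~\ref{l:max}, or of the resulting convexity of the
profile.

The paper has four more sections. Sec.~\ref{s:model} recalls the
energy, and Sec.~\ref{s:main} fixes the admissible class and states
the theorem. Three short lemmas are proved in Sec.~\ref{s:lems}. The
theorem is proved in Sec.~\ref{s:proof}, which ends with a comment on
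the scope of the method.

\section{Model}
\label{s:model}

Let the easy axis of the film be $\mathbf e_2$, and let a field of
dimensionless strength $h$ be applied along $\mathbf e_1$. In the
reduced thin film model of \cite{mo06,cm}, a magnetization
$\mn=(m_1,m_2)\colon\R\to\mathbb S^1$ that depends only on the
coordinate $x$ along $\mathbf e_1$ has energy per unit length
\begin{equation}\label{Em}
  \frac12\int_\R \Big(|\mn_x|^2+(m_1-h)^2\Big)\,dx
  +\frac{\nu}{8\pi}\int_\R\int_\R
  \frac{(m_1(x)-m_1(y))^2}{(x-y)^2}\,dx\,dy .
\end{equation}
The first integral accounts for exchange, anisotropy and the applied
field. The second is the stray field energy, whose strength is set by
the thin film parameter $\nu>0$. For $0\le h<1$ the energy vanishes on
the two constant states $(h,\pm\sqrt{1-h^2})$, and a N\'eel wall
connects them.

\section{Variational formulation and statement of the main result}
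\label{s:main}

With $\mn=(\sin\vt,\cos\vt)$, the energy \eqref{Em} becomes
\begin{equation}\label{E}
  E(\vt):=\frac12\int_\R\vt_x^2\,dx+\frac12\,Q(\sin\vt-h),
\end{equation}
where $Q$ is the positive definite quadratic form
\begin{equation}\label{Q}
  Q(u):=\int_\R u^2\,dx+\frac{\nu}{4\pi}\int_\R\int_\R
  \frac{(u(x)-u(y))^2}{(x-y)^2}\,dx\,dy .
\end{equation}
Put $\theta_h:=\arcsin h\in[0,\frac\pi2)$. Fix a smooth non-increasing
function $\eta_h$ that equals $\pi-\theta_h$ for $x<-1$ and $\theta_h$
for $x>1$. As in \cite{cm}, the admissible class is
\begin{equation}\label{A}
  \calA:=\{\vt\in H^1_{\rm loc}(\R):\ \vt-\eta_h\in H^1(\R)\}.
\end{equation}
Both $\calA$ and $E$ are invariant under translations. Each
$\vt\in\calA$ is continuous, has $\sin\vt-h\in H^1(\R)$, and satisfies
\begin{equation}\label{lim}
  \lim_{x\to-\infty}\vt(x)=\pi-\theta_h,\qquad
  \lim_{x\to+\infty}\vt(x)=\theta_h .
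\end{equation}
In particular, some translate of $\vt$ equals $\frac\pi2$ at the
origin.

Let $\Lambda=(-d^2/dx^2)^{1/2}$ be the operator with Fourier symbol
$|k|$. It is symmetric, maps $H^{n+1}(\R)$ boundedly into $H^n(\R)$,
and satisfies $\Lambda^2=-d^2/dx^2$. We use the standard formulas
\cite[Sec.~3]{dinezza12}
\begin{equation}\label{Lam}
  \int_\R u\,\Lambda u\,dx=\frac1{2\pi}\int_\R\int_\R
  \frac{(u(x)-u(y))^2}{(x-y)^2}\,dx\,dy,\qquad
  \Lambda v(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\R
  \frac{v(x)-v(y)}{(x-y)^2}\,dy,
\end{equation}
which extend by density from Schwartz functions to $u\in H^1(\R)$ and
$v\in H^3(\R)$. Writing $\kappa:=\nu/2$, we have
$Q(u)=\int_\R u\,(u+\kappa\Lambda u)\,dx$, so $E$ is finite on
$\calA$. The Euler--Lagrange equation of $E$ is
\begin{equation}\label{EL}
  \vt_{xx}=b\cos\vt,\qquad\text{where}\quad
  b:=u+\kappa\Lambda u,\quad u:=\sin\vt-h .
\end{equation}
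Since $\Lambda$ annihilates constants, one may also write
$\Lambda\sin\vt$ in place of $\Lambda u$.

The following is \cite[Theorem~1]{cm}, supplemented by the sign of the
second derivative and by the value of the limit in \eqref{tail}.

\begin{theorem}[\textbf{the N\'eel wall profile}]\label{t:main}
  Let $\nu>0$ and $h\in[0,1)$. Then $E$ has exactly one minimizer
  $\vt^{(0)}$ over $\calA$ with $\vt^{(0)}(0)=\frac\pi2$, and the
  minimizers over $\calA$ are precisely its translates. The function
  $\vt^{(0)}$ is smooth, satisfies \eqref{lim} and \eqref{EL}, and has
  range $(\theta_h,\pi-\theta_h)$. Furthermore,
  \begin{equation}\label{shape}
    \vt^{(0)}(x)=\pi-\vt^{(0)}(-x),\qquad
    \vt^{(0)}_x<0\ \text{ on }\R,\qquad
    \vt^{(0)}_{xx}>0\ \text{ on }(0,\infty),
  \end{equation}
  and
  \begin{equation}\label{tail}
    \lim_{x\to+\infty}x^2\big(\vt^{(0)}(x)-\theta_h\big)
    =\frac{\nu}{2\pi\sqrt{1-h^2}}\int_\R\big(\sin\vt^{(0)}-h\big)\,dx
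    \ \in(0,\infty).
  \end{equation}
\end{theorem}

\section{Some auxiliary lemmas}
\label{s:lems}

The first lemma allows us to work in the class
\[
  \calB:=\big\{\vt\in\calA:\
  \theta_h\le\vt\le\tfrac\pi2\text{ on }[0,\infty),\ \
  \tfrac\pi2\le\vt\le\pi-\theta_h\text{ on }(-\infty,0]\big\}.
\]
A member of $\calB$ equals $\frac\pi2$ at the origin and is determined
by its sine. The reflection $\vt\mapsto\pi-\vt(-\,\cdot\,)$ preserves
both $\calB$ and $E$.

\begin{lemma}[\textbf{folding}]\label{l:fold}
  For every $\vt\in\calA$ with $\vt(0)=\frac\pi2$ there is
  $\tilde\vt\in\calB$ such that $E(\tilde\vt)\le E(\vt)$, with
  equality only if $\sin\tilde\vt\equiv\sin\vt$.
\end{lemma}

\begin{proof}
  The function $F(t):=\max\{\theta_h,\arcsin(\sin t)\}$ is
  $1$-Lipschitz on $\R$ and takes values in $[\theta_h,\frac\pi2]$.
  Also, $F(\frac\pi2)=\frac\pi2$ and
  $F(\theta_h)=F(\pi-\theta_h)=\theta_h$. Set $\tilde\vt:=F(\vt)$ for
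  $x\ge0$ and $\tilde\vt:=\pi-F(\vt)$ for $x<0$. Then $\tilde\vt$ is
  continuous at the origin, $|\tilde\vt_x|\le|\vt_x|$ almost
  everywhere, and $|\tilde\vt-\eta_h|\le|\vt-\eta_h|$ for $|x|>1$.
  Hence $\tilde\vt\in\calB$. With $u=\sin\vt-h$ we have
  $\sin\tilde\vt-h=\max\{u,0\}$. Replacing $u$ by $\max\{u,0\}$
  increases neither term of \eqref{Q}, and it strictly decreases the
  first term unless $u\ge0$.
\end{proof}

The other two lemmas concern the linear operator $1+\kappa\Lambda$. We
write $H^\infty(\R):=\bigcap_n H^n(\R)$. Functions in this space are
smooth and tend to zero at infinity together with all their
derivatives.

\begin{lemma}[\textbf{inversion}]\label{l:K}
  There is a function $K\in L^1(\R)$ with
  \begin{equation}\label{Kprop}
    \int_\R K\,dx=1,\qquad
    0<K(x)<\frac{\kappa}{\pi x^2}\quad(x\ne0),\qquad
    \lim_{|x|\to\infty}x^2K(x)=\frac\kappa\pi,
  \end{equation}
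  such that $u=K*(u+\kappa\Lambda u)$ for every $u\in H^\infty(\R)$.
\end{lemma}

\begin{proof}
  The Poisson kernel $P_t(x)=t/(\pi(x^2+t^2))$ has integral $1$ and
  Fourier transform $e^{-t|k|}$. Therefore
  \[
    K(x):=\int_0^\infty e^{-s}P_{\kappa s}(x)\,ds
    =\frac\kappa\pi\int_0^\infty\frac{s\,e^{-s}}{x^2+\kappa^2s^2}\,ds
  \]
  is positive, has integral $1$, and has Fourier transform
  $(1+\kappa|k|)^{-1}$. This gives the inversion formula. The upper
  bound and the limit in \eqref{Kprop} follow from
  $\int_0^\infty se^{-s}\,ds=1$ and monotone convergence.
\end{proof}

\begin{lemma}[\textbf{maximum principle}]\label{l:max}
  Let $u\in H^\infty(\R)$ with $u\not\equiv0$. If
  $b:=u+\kappa\Lambda u$ attains its minimum over $\R$ at $x_0$, then
  $u_{xx}(x_0)>0$.
\end{lemma}

\begin{proof}
  Since $\Lambda^2=-d^2/dx^2$, we have
  $b-\kappa\Lambda b=u+\kappa^2u_{xx}$. By Lemma~\ref{l:K} this reads
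  $\kappa^2u_{xx}=-\kappa\Lambda b-(K*b-b)$. Using \eqref{Lam} and
  $\int_\R K\,dx=1$, we obtain
  \begin{equation}\label{key}
    \kappa^2u_{xx}(x_0)=\int_\R
    \bigg(\frac{\kappa}{\pi(x_0-y)^2}-K(x_0-y)\bigg)
    \big(b(y)-b(x_0)\big)\,dy .
  \end{equation}
  No principal value is needed, because $b_x(x_0)=0$. The first factor
  in the integrand is positive by \eqref{Kprop}. The second is
  continuous and non-negative. It does not vanish identically, since a
  constant $b\in L^2(\R)$ would give $u=K*b=0$. So the integral is
  positive.
\end{proof}

\section{Proof of the main result}
\label{s:proof}

Throughout this section, $u$ and $b$ are the functions attached to
$\vt$ in \eqref{EL}.

\medskip\noindent\textbf{Step 1: existence.}
By translation invariance and Lemma~\ref{l:fold}, there is a sequence
$\vt_n\in\calB$ with $E(\vt_n)\to\inf_\calA E$. Concavity of the sine
gives
\begin{equation}\label{chord}
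  0\le t-\theta_h\le C_h(\sin t-h)\quad
  \text{for }t\in[\theta_h,\tfrac\pi2],\qquad
  C_h:=\frac{\frac\pi2-\theta_h}{1-h}.
\end{equation}
Thus $|\vt_n-\eta_h|\le C_h(\sin\vt_n-h)$ for $|x|>1$, while
$|\vt_n-\eta_h|\le\pi$ everywhere. The energy bound then shows that
$\vt_n-\eta_h$ is bounded in $H^1(\R)$. A subsequence converges weakly
in $H^1(\R)$ and locally uniformly to $\vt-\eta_h$, for some
$\vt\in\calB$. Weak lower semicontinuity of the first term in
\eqref{E} and Fatou's lemma for $Q$ yield $E(\vt)=\inf_\calA E$.

In Steps 2 and 3, $\vt$ is any minimizer over $\calA$ that belongs to
$\calB$.

\medskip\noindent\textbf{Step 2: Euler--Lagrange equation.}
For $\varphi\in C_c^\infty(\R)$, the curve
$t\mapsto\sin(\vt+t\varphi)-h$ is differentiable in $H^1(\R)$. Hence
\[
  0=\frac{d}{dt}\Big|_{t=0}E(\vt+t\varphi)
  =\int_\R\big(\vt_x\varphi_x+\varphi\,b\cos\vt\big)\,dx ,
\]
so \eqref{EL} holds weakly. If $\vt_x\in H^n(\R)$ for some $n\ge0$,
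the chain and product rules give $u\in H^{n+1}(\R)$, then
$b\in H^n(\R)$, and then $\vt_{xx}=b\cos\vt\in H^n(\R)$. By induction,
$\vt_x$, $u$ and $b$ belong to $H^\infty(\R)$, and $\vt$ is a smooth
solution of \eqref{EL}.

\medskip\noindent\textbf{Step 3: sign of the field and strict
  monotonicity.}
We claim that
\begin{equation}\label{bpos}
  b>0\quad\text{on }\R .
\end{equation}
Suppose not. Since $b$ tends to zero at infinity, it then attains its
minimum at a point $x_0$ with $b(x_0)\le0$. By \eqref{EL},
\begin{equation}\label{uxx}
  u_{xx}=b\cos^2\vt-\vt_x^2\sin\vt .
\end{equation}
As $\sin\vt\ge h\ge0$, this gives $u_{xx}(x_0)\le0$. But
$u(0)=1-h\neq0$, so Lemma~\ref{l:max} gives $u_{xx}(x_0)>0$. This
contradiction proves \eqref{bpos}.

It follows that $u=K*b>0$, that is, $\theta_h<\vt<\pi-\theta_h$. It
also follows that $\vt_{xx}=b\cos\vt\ge0$ on $[0,\infty)$. If
$\vt_x(x_1)\ge0$ for some $x_1\ge0$, convexity would give
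$\vt\ge\vt(x_1)>\theta_h$ on $[x_1,\infty)$, contrary to \eqref{lim}.
Hence $\vt_x<0$ on $[0,\infty)$. The same conclusion for the minimizer
$\pi-\vt(-\,\cdot\,)\in\calB$ gives $\vt_x<0$ on $(-\infty,0]$. By
\eqref{lim}, the range of $\vt$ is $(\theta_h,\pi-\theta_h)$. Finally,
$\cos\vt(x)$ has the strict sign of $x$ for $x\neq0$, and therefore so
does $\vt_{xx}(x)$.

\medskip\noindent\textbf{Step 4: uniqueness and symmetry.}
Let $\vt_1,\vt_2\in\calB$ be minimizers. Following
\cite{capella07,cm}, define $\psi$ by
$\sin\psi=\frac12(\sin\vt_1+\sin\vt_2)$, with $\psi\in[0,\frac\pi2]$
for $x\ge0$ and $\psi\in[\frac\pi2,\pi]$ for $x\le0$. This function is
continuous and lies between $\vt_1$ and $\vt_2$. By Step~3 it is
smooth, with $\cos\psi\ne0$, away from the origin. Convexity of the
square gives $\cos^2\psi\ge\frac12(\cos^2\vt_1+\cos^2\vt_2)$. So for
$x\ne0$ the Cauchy--Schwarz inequality yields
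\[
  \psi_x^2
  =\frac{(\vt_{1,x}\cos\vt_1+\vt_{2,x}\cos\vt_2)^2}{4\cos^2\psi}
  \le\frac{\vt_{1,x}^2+\vt_{2,x}^2}{2}.
\]
Thus $\psi\in\calA$, and by the parallelogram identity for $Q$,
\[
  E(\psi)\le\tfrac12E(\vt_1)+\tfrac12E(\vt_2)
  -\tfrac18\,Q(\sin\vt_1-\sin\vt_2).
\]
Minimality forces $\sin\vt_1=\sin\vt_2$, and so $\vt_1=\vt_2$. We
denote the unique minimizer in $\calB$ by $\vt^{(0)}$. It must
coincide with its reflection $\pi-\vt^{(0)}(-\,\cdot\,)$, which
completes the proof of \eqref{shape}.

Now let $\vt\in\calA$ be any minimizer, translated so that
$\vt(0)=\frac\pi2$. Then equality holds in Lemma~\ref{l:fold}, so
$\tilde\vt=\vt^{(0)}$ and $\sin\vt=\sin\vt^{(0)}$. By Step~3,
$0<\sin\vt<1$ away from the origin. Hence $\vt$ avoids all multiples
of $\frac\pi2$ on each open half-line. Continuity, $\vt(0)=\frac\pi2$
and \eqref{lim} then give $\vt\in(0,\frac\pi2)$ for $x>0$ and
$\vt\in(\frac\pi2,\pi)$ for $x<0$. The sine is injective on each of
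these intervals, so $\vt=\vt^{(0)}$.

\medskip\noindent\textbf{Step 5: decay.}
Let $\vt=\vt^{(0)}$, so that $u$ and $b$ are even. We first show that
\begin{equation}\label{moment}
  \int_\R(1+y^2)\,b(y)\,dy<\infty .
\end{equation}
By \eqref{EL} and Step~3,
\begin{equation}\label{bth}
  0<b\le\frac{\vt_{xx}}{\cos\vt(1)}\quad\text{on }[1,\infty).
\end{equation}
Since $\int_1^\infty\vt_{xx}\,dx=-\vt_x(1)$, we get $b\in L^1(\R)$.
Therefore $u=K*b\in L^1(\R)$, with $\int_\R u\,dx=\int_\R b\,dx$.
Next, $\vt-\theta_h$ and $\vt_x$ vanish at $+\infty$, and
$\vt_{xx}\ge0$ on $[0,\infty)$. So Tonelli's theorem gives
$\vt(x)-\theta_h=\int_x^\infty(y-x)\,\vt_{xx}(y)\,dy$ for $x\ge0$.
Integrating in $x$ and using \eqref{chord}, we find
\[
  \frac12\int_0^\infty y^2\,\vt_{xx}(y)\,dy
  =\int_0^\infty(\vt-\theta_h)\,dx
  \le C_h\int_0^\infty u\,dx<\infty .
\]
Together with \eqref{bth}, this proves \eqref{moment}.

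It remains to let $x\to+\infty$ in $u=K*b$. Because $K$ is unbounded
at the origin, we first average over unit intervals:
\[
  \bar K(x):=\int_x^{x+1}K(y)\,dy,\qquad
  \bar u(x):=\int_x^{x+1}u(y)\,dy=(\bar K*b)(x).
\]
By \eqref{Kprop}, $0<\bar K\le1$ and $x^2\bar K(x)\to\kappa/\pi$ as
$|x|\to\infty$. In particular, $M:=\sup_x x^2\bar K(x)$ is finite.
From $x^2\le2(x-y)^2+2y^2$ we get $x^2\bar K(x-y)\le2M+2y^2$. By
\eqref{moment} and dominated convergence,
\[
  \lim_{x\to+\infty}x^2\bar u(x)
  =\lim_{x\to+\infty}\int_\R x^2\bar K(x-y)\,b(y)\,dy
  =\frac\kappa\pi\int_\R b\,dy=\frac{\nu}{2\pi}\int_\R u\,dy .
\]
Since $u$ decreases on $[0,\infty)$, we have
$\bar u(x)\le u(x)\le\bar u(x-1)$ for $x\ge1$. Hence $x^2u(x)$ has the
same limit, which is positive and finite because $0<u\in L^1(\R)$.
Finally, $u(x)/(\vt(x)-\theta_h)\to\cos\theta_h=\sqrt{1-h^2}$ as
$x\to+\infty$. This gives \eqref{tail} and proves
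Theorem~\ref{t:main}. \qed

\medskip

We close with a comment on the scope of the argument. The proof of
\eqref{bpos} uses only equation \eqref{EL} and the inequality
$\sin\vt\ge0$. Thus $b>0$ for every solution in $\calA$ with values in
$[0,\pi]$, with no assumption of minimality, monotonicity or symmetry.
On the other hand, the sign of $\sin\vt$ is needed in \eqref{uxx}. The
argument therefore does not apply as it stands to walls that rotate
against the applied field, or to the winding walls of \cite{im}, which
lie outside the setting of Theorem~\ref{t:main}. It would be
interesting to know whether \eqref{key} restricts the sign changes of
$b$ for such walls.

\begin{thebibliography}{99}

\bibitem{hubert} A.~Hubert and R.~Sch\"afer, \emph{Magnetic Domains},
  Springer, Berlin, 1998.

\bibitem{garcia04} C.~J.~Garc\'ia-Cervera, One-dimensional magnetic
  domain walls, \emph{European J. Appl. Math.} \textbf{15} (2004),
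  451--486.

\bibitem{melcher03} C.~Melcher, The logarithmic tail of N\'eel walls,
  \emph{Arch. Ration. Mech. Anal.} \textbf{168} (2003), 83--113.

\bibitem{melcher04} C.~Melcher, Logarithmic lower bounds for N\'eel
  walls, \emph{Calc. Var. Partial Differential Equations} \textbf{21}
  (2004), 209--219.

\bibitem{capella07} A.~Capella, C.~Melcher and F.~Otto, Wave-type
  dynamics in ferromagnetic thin films and the motion of N\'eel walls,
  \emph{Nonlinearity} \textbf{20} (2007), 2519--2537.

\bibitem{cm} M.~Chermisi and C.~B.~Muratov, One-dimensional N\'eel
  walls under applied external fields, \emph{Nonlinearity} \textbf{26}
  (2013), 2935--2950; arXiv:1303.6375.

\bibitem{my} C.~B.~Muratov and X.~Yan, Uniqueness of one-dimensional
  N\'eel wall profiles, \emph{Proc. R. Soc. A} \textbf{472} (2016),
  20150762; arXiv:1511.02507.

\bibitem{im} R.~Ignat and R.~Moser, N\'eel walls with prescribed
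  winding number and how a nonlocal term can change the energy
  landscape, \emph{J. Differential Equations} \textbf{263} (2017),
  5846--5901; arXiv:1608.06975.

\bibitem{mo06} C.~B.~Muratov and V.~V.~Osipov, Optimal grid-based
  methods for thin film micromagnetics simulations, \emph{J. Comput.
  Phys.} \textbf{216} (2006), 637--653.

\bibitem{dinezza12} E.~Di~Nezza, G.~Palatucci and E.~Valdinoci,
  Hitchhiker's guide to the fractional Sobolev spaces, \emph{Bull.
  Sci. Math.} \textbf{136} (2012), 521--573.

\end{thebibliography}

\end{document}
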